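\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title{The sharp weak rate of convergence for the stochastic Verlet scheme with irregular drift}
\author{Claude}
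\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the kinetic Langevin equation on the torus with a bounded measurable drift, discretised by the stochastic Verlet (leapfrog) scheme. The noise is degenerate, and the drift is irregular in the variable that receives no noise. For smooth test functions and initial densities, we prove that the weak rate of convergence is $1$ for every bounded measurable drift. For $\alpha$-H\"older drift it is $1+2\alpha$ if $\alpha<1/2$ and $2$ if $\alpha>1/2$. For discontinuous drift of bounded variation it is $2$, up to a logarithm. The bounds are uniform in time and also hold for the invariant measure. For gradient drift and $0<\alpha<1/2$ we prove the converse: the rate $1+2\alpha$ holds if and only if the drift lies in the Besov space $B^\alpha_{2,\infty}$.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
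\section{Introduction}

Fix $d\geq1$ and $\gamma>0$, and let $W$ be a $d$-dimensional Brownian motion. Let $\T^d=(\R/2\pi\mathbb{Z})^d$, and let $b:\T^d\to\R^d$ be bounded and Borel measurable. Our object of study is the kinetic Langevin equation for $Z=(X,V)$,
\begin{equation}\label{sde}
dX_t=V_t\,dt,\qquad dV_t=b(X_t)\,dt-\gamma V_t\,dt+\sqrt{2\gamma}\,dW_t .
\end{equation}
Without noise this equation need not have a solution. With noise, Girsanov's theorem gives a weak solution from every initial condition, and its law is unique.

For a step size $h\in(0,1]$ we approximate $Z_{nh}$ by $Z^h_n=(X^h_n,V^h_n)$, where $Z^h_0=Z_0$ and
\begin{equation}\label{scheme}
\begin{aligned}
X^h_{n+1/2}&=X^h_n+\tfrac h2V^h_n,\\
V^h_{n+1}&=e^{-\gamma h}V^h_n+\frac{1-e^{-\gamma h}}{\gamma}\,b(X^h_{n+1/2})
+\sqrt{2\gamma}\int_{nh}^{(n+1)h}e^{-\gamma((n+1)h-s)}\,dW_s,\\
X^h_{n+1}&=X^h_{n+1/2}+\tfrac h2V^h_{n+1}.
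\end{aligned}
\end{equation}
Thus the velocity makes an exponential Euler--Maruyama step, and the position is staggered by half a step. This is the stochastic position Verlet scheme \cite{Mel07,LM13}. It evaluates $b$ at one point per step, with no mollification, taming or randomisation. Together with its close relatives (see Remark \ref{rem:variants}), it is a standard integrator in molecular dynamics and in sampling.

\subsection{Literature}

For smooth coefficients, weak errors are well understood through the expansions of Talay and Tubaro \cite{TT90}. For \eqref{sde} with smooth $b$, symmetric splitting schemes such as \eqref{scheme} have weak rate $2$, also at the level of invariant measures; see Leimkuhler, Matthews and Stoltz \cite{LMS16} and Abdulle, Vilmart and Zygalakis \cite{AVZ15}. In \cite{Mon21} Monmarch\'e treats strongly convex potentials, and obtains rate $1$ when the drift is Lipschitz and rate $2$ when its derivative is Lipschitz too.

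Most work on irregular drift concerns the Euler--Maruyama scheme with elliptic noise. In \cite{MP91} Mikulevi\v{c}ius and Platen prove the weak rate $\alpha/2$ for $\alpha$-H\"older coefficients. In \cite{BJ22} Bencheikh and Jourdain obtain rate $1/2$ in total variation for bounded measurable drift and additive noise. In \cite{Hol22}, which is the starting point of this paper, Holland proves a rate of almost $(1+\alpha)/2$ for $\alpha$-H\"older drift and multiplicative noise. In \cite{FM24} Fitoussi and Menozzi prove the corresponding rate for densities, with additive stable noise. In \cite{JM26} Jourdain and Menozzi use duality to take advantage of the regularity of the test function.

Less is known when the noise is degenerate. In \cite{LeM10} Lemaire and Menozzi prove Gaussian density bounds for an Euler scheme for kinetic equations. In \cite{LS18} Leobacher and Sz\"olgyenyi allow degenerate noise and discontinuous drift, provided that the noise acts across the surface of discontinuity. This never happens in \eqref{sde}. The pathwise uniqueness theorem of Chaudru de Raynal \cite{CdR17} requires a H\"older exponent above $2/3$ in the position variable, so most of the drifts considered here lie outside that theory. The closest result known to us is due to Hao, L\^e and Ling \cite{HLL24}, who prove the weak rate $1/2$ for a tamed Euler scheme for kinetic equations with singular drift.

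Discontinuous forces are common in applications. They arise from truncated pair potentials, from $\ell^1$ penalties and from ReLU networks. A Verlet step that crosses a discontinuity makes an error of size $h$ instead of $h^3$; see \cite{DHN24}. One might therefore expect the second order accuracy of \eqref{scheme} to be lost. We show that in the weak sense it survives, up to a logarithm, and we determine the rate for all rougher drifts. We are not aware of any earlier rate above $1/2$ for \eqref{sde} with bounded measurable drift, or above $1$ with drift that is not Lipschitz.

\subsection{On the method of proof}

The following heuristic explains the rate. The scheme samples $b$ along an almost straight line, at points about $h$ apart. Frequencies above $1/h$ are not resolved, and they act on the velocity as additional noise. The variance of this noise per unit time is $h$ times the squared $L^2$ norm of the unresolved part of $b$. For $\alpha$-H\"older drift this is at most of order $h^{1+2\alpha}$.

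As in \cite{TT90,Hol22}, the proof inserts the solution of the backward Kolmogorov equation into the scheme. We do the same with the forward equation. The weak error then becomes an explicit quadrature error plus a term that is bilinear in two residuals. This device is familiar from adjoint error correction \cite{PG00}. The residuals are not small enough in $L^2$, and the missing factor comes from velocity averaging \cite{GLPS88}, which here plays the role that stochastic sewing plays in \cite{Hol22}. That averaging survives time discretisation up to the frequency $1/h$ was observed by Bouchut and Desvillettes \cite{BD99}. We prove the bilinear version that we need.

The uniformity in time uses a combination of two norms, in the manner of Hairer and Mattingly \cite{HM11}. The lower bound starts from an entropy balance, which is related to the shadow work of Sivak, Chodera and Crooks \cite{SCC13}.

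\subsection{Notation}

\subsubsection{Gaussian Sobolev spaces}

We write $dx$ for the normalised Lebesgue measure on $\T^d$, and $\mu$ for both the standard Gaussian measure on $\R^d$ and its density. We set $\nu=dx\otimes\mu$, and identify a measure with its density with respect to $\nu$. Fourier series in $x$ are written $f=\sum_{k\in\mathbb{Z}^d}f_ke^{ik\cdot x}$. Define
\[
A=v\cdot\nabla_x,\qquad K=\gamma(\Delta_v-v\cdot\nabla_v),\qquad B=b(x)\cdot\nabla_v,\qquad G=K+B,\qquad L=A+G .
\]
In $L^2(\nu)$ the operator $K$ is self-adjoint and $B^*=b\cdot(v-\nabla_v)$. The shear $e^{\theta A}f(x,v)=f(x+\theta v,v)$ is unitary, and it multiplies $f_k$ by $e^{i\theta k\cdot v}$. Scalar products are denoted by $\la\cdot,\cdot\ra$, and $\la v\ra=(1+|v|^2)^{1/2}$.

For $s\in\R$, the space $H^s$ of functions of $v$ has the norm $|\psi|_s=\|(1-K)^{s/2}\psi\|_{L^2(\mu)}$. For functions of $(x,v)$ we put $\|f\|_s^2=\sum_k|f_k|_s^2$. Expansion in Hermite polynomials shows that $\partial_{v_i}$ and multiplication by $v_i$ map $H^{s+1}$ to $H^s$. For $|\xi|\leq1$, multiplication by $e^{i\xi\cdot v}$ is uniformly bounded on $H^0$ and $H^1$, and so on the spaces in between. Hence
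\begin{equation}\label{shear}
|(e^{i\xi\cdot v}-1)\psi|_s\lesssim|\xi|\,|v\psi|_s,\qquad |\xi|\leq1,\quad s\in[0,1].
\end{equation}
Throughout the paper $r=3/4$.

\subsubsection{Regularity of the drift}

For a function $\phi$ on $\T^d$ let
\[
[\phi]_h^2=\sum_k\big(|k|\wedge h^{-1}\big)|\phi_k|^2,\qquad\text{and set}\qquad
\Lambda=\Lambda_h=\big(1+[b]_h^2\big)^{1/2},\qquad \lambda_k=(1\vee|k|)\wedge h^{-1}.
\]
For $\alpha\in(0,1)$, the Besov space $B^\alpha_{2,\infty}$ consists of those $\phi\in L^2$ for which $\|\phi(\cdot+y)-\phi\|_{L^2}=O(|y|^\alpha)$. An equivalent condition is $\sum_{|k|\geq R}|\phi_k|^2=O(R^{-2\alpha})$. This space contains $C^\alpha$. For $\alpha=1/2$ it also contains all bounded functions of bounded variation.

\subsubsection{Shorthands}

A function on $\T^d\times\R^d$ belongs to $C^3_{\rm pol}$ if its derivatives of order at most $3$ are continuous and bounded by $C\la v\ra^q$, for some $C$ and $q$. The positive constants $N,c$, and those hidden in $\lesssim$, depend only on $d$, $\gamma$, $\|b\|_\infty$, and on the values of $C,q$ for the functions $g,\rho$ below. They never depend on $h$, $n$, $k$ or $\Lambda$. The threshold $h_0>0$ depends only on $d,\gamma,\|b\|_\infty$, and may be decreased finitely many times.

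%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results}

Our first result is a single estimate that covers every bounded drift.

\begin{theorem}\label{thm:upper}
Let $b$ be bounded and measurable. Let $g,\rho\in C^3_{\rm pol}$, and let $Z_0$ have law $\rho\,\nu$. Then for all $h\leq h_0$,
\begin{equation}\label{main}
\sup_{n\geq0}\big|\E g(Z_{nh})-\E g(Z^h_n)\big|\leq Nh^2\Lambda_h^2
=N\Big(h^2+h\sum_k\big(1\wedge h|k|\big)|b_k|^2\Big).
\end{equation}
Moreover, \eqref{sde} and \eqref{scheme} have unique invariant probability measures $\pi$ and $\pi^h$, and
\begin{equation}\label{maininv}
|\pi(g)-\pi^h(g)|\leq Nh^2\Lambda_h^2,\qquad \|\pi-\pi^h\|_{L^2(\nu)}\leq Nh\Lambda_h .
\end{equation}
\end{theorem}

Since $[b]_h^2=\int_0^{1/h}\sum_{|k|\geq R}|b_k|^2\,dR$, we can read off the following rates.

\begin{corollary}\label{cor:rates}
As $h\to0$, both the left hand side of \eqref{main} and $|\pi(g)-\pi^h(g)|$ are
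\begin{enumerate}[(i)]
\item $o(h)$ for every bounded measurable $b$;
\item $O(h^{1+2\alpha})$ if $b\in B^\alpha_{2,\infty}$ with $0<\alpha<1/2$, in particular if $b\in C^\alpha$;
\item $O(h^2\log(1/h))$ if $b\in B^{1/2}_{2,\infty}$, in particular if $b$ has bounded variation;
\item $O(h^2)$ if $\sum_k|k||b_k|^2<\infty$, in particular if $b\in C^\alpha$ with $\alpha>1/2$.
\end{enumerate}
\end{corollary}

Now suppose that $b=-\nabla U$ almost everywhere, where $U$ is Lipschitz and $\int e^{-U}dx=1$. Then $\pi=e^{-U}\nu$, so that $\pi(|v|^2)=d$. Our second result says that the unresolved frequencies of any such drift raise the temperature of the scheme.

\begin{theorem}\label{thm:lower}
There is $M=M(d)$ such that for every Lipschitz potential $U$ and all $h\leq h_0$,
\[
\pi^h(|v|^2)-d\ \geq\ c\,h\sum_{|k|\geq M/h}|b_k|^2-Nh^2-Nh^{8/3}\Lambda_h^2 .
\]
\end{theorem}

The last term is smaller than the upper bound in \eqref{maininv} by a factor $h^{2/3}$. The two theorems together characterise the rate.

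\begin{corollary}\label{cor:iff}
Let $U$ be Lipschitz, $b=-\nabla U$ and $0<\alpha<1/2$. The following are equivalent:
\begin{enumerate}[(i)]
\item $b\in B^\alpha_{2,\infty}$;
\item the left hand side of \eqref{main} is $O(h^{1+2\alpha})$ for all $g,\rho$ as in Theorem \ref{thm:upper};
\item $\pi^h(|v|^2)-d=O(h^{1+2\alpha})$.
\end{enumerate}
\end{corollary}

For example, let $U(x)={\rm const}+\sum_{j\geq1}2^{-j(1+\alpha)}\cos(2^jx_1)$. Then $b\in C^\alpha$, and for all small $h$ the bias $\pi^h(|v|^2)-d$ lies between two positive multiples of $h^{1+2\alpha}$. With the coefficients $j^{-2}2^{-j}$ instead, $b$ is continuous and the bias is at least a multiple of $h/\log^3(1/h)$. So the exponents in parts (i) and (ii) of Corollary \ref{cor:rates} are optimal in every dimension.

\begin{remark}
The bound \eqref{main} uses the initial density, and we do not claim it for a deterministic initial condition. This restriction does not affect long time averages. The two-step transition laws of the scheme are equivalent to $\nu$, so $n^{-1}\sum_{j<n}g(Z^h_j)\to\pi^h(g)$ almost surely from every starting point. We also use that $b$ is bounded, periodic and independent of $v$. In these respects our setting is narrower than that of \cite{HLL24}.
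\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to quadrature estimates}\label{sec:reduction}

Let $P_t=e^{tL}$ be the semigroup of \eqref{sde}. The transition operator of the scheme is
\[
Q=e^{hA/2}e^{hG}e^{hA/2}.
\]
We view the scheme in continuous time. Between two grid times the position is frozen at $X^h_{n+1/2}$, and the velocity solves the second equation of \eqref{sde}. At the grid times the position jumps.

To write down the corresponding Kolmogorov equations, let
\[
\theta(t)=(j+\tfrac12)h-t\quad\text{for }jh<t<(j+1)h,\qquad \theta(jh)=0 .
\]
Call an $L^2(\nu)$-valued function $y$ \emph{compatible} if $t\mapsto e^{-\theta(t)A}y(t)$ is continuous. We consider compatible functions that satisfy, off the grid, one of the equations
\begin{align}
\partial_ty&=Gy+f,\label{F}\\
-\partial_ty&=G^*y+f.\label{Bk}
\end{align}
On each cell these are parabolic equations in $v$, understood in the variational sense. When $f=0$, equation \eqref{F} propagates the grid values forwards by $Q$, and \eqref{Bk} propagates them backwards by $Q^*$. The scalar product of two compatible functions is continuous. In particular, solutions of \eqref{F} satisfy
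\begin{equation}\label{energy}
\tfrac12\|y(t)\|_0^2+\gamma\int_s^t\|\nabla_vy\|_0^2=\tfrac12\|y(s)\|_0^2+\re\int_s^t\la By+f,y\ra ,
\end{equation}
and there is a similar identity for \eqref{Bk}.

Fix $T=nh$. For $t\in[0,T]$ set
\[
u(t)=P_tg,\qquad p(t)=P^*_{T-t}\rho,
\]
and let $p^h$ solve \eqref{Bk} with $f=0$ and $p^h(T)=\rho$. Then $p(0)$ is the law of $Z_T$ and $p^h(0)$ is the law of $Z^h_n$. Let $\Pi$ be the projection onto the modes $|k|\leq1/h$, let $\Pi^\perp=1-\Pi$, and put
\[
\Gamma(t)=e^{\theta(t)A}\Pi .
\]
The functions $\Gamma u$ and $\Gamma p$ are compatible. Since $\theta'=-1$ off the grid, they solve \eqref{F} and \eqref{Bk} respectively, with the sources
\[
\cR_u=(\Gamma G-G\Gamma)u,\qquad \cR_p=(\Gamma G^*-G^*\Gamma)p .
\]
The regularity needed for this is provided by Lemma \ref{lem:up} below. Integrating the identity $\frac{d}{dt}\la\Gamma u,p^h\ra=\la\cR_u,p^h\ra$ over $[0,T]$, we obtain
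\begin{equation}\label{representation}
\begin{split}
\E g(Z_T)-\E g(Z^h_n)={}&\int_0^T\la\cR_u,\Gamma p\ra\,dt+\int_0^T\la\cR_u,p^h-\Gamma p\ra\,dt\\
&+\la\Pi^\perp u(T),\rho\ra-\la\Pi^\perp g,p^h(0)\ra .
\end{split}
\end{equation}
The first integral involves only the exact solutions. In the second, each factor will be of size $h\Lambda$ in a suitable pair of dual norms. Sections \ref{sec:useful} and \ref{sec:averaging} prepare the tools, and the two integrals are bounded in Section \ref{sec:quadrature}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some useful estimates}\label{sec:useful}

By Plancherel's identity, $[\phi]_h^2$ is comparable, uniformly in $h$, with
\[
\int_{\R^d}\|\phi(\cdot+y)-\phi\|_{L^2}^2\,(|y|+h)^{-d-1}\,dy .
\]
Hence $[\phi\psi]_h\lesssim\|\phi\|_\infty[\psi]_h+[\phi]_h\|\psi\|_\infty$. Let $\cY$ be the space $L^\infty(\T^d)$ with the translation invariant norm
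\[
\|\phi\|_\cY=\|\phi\|_\infty+\Lambda^{-1}[\phi]_h .
\]
Because of the factor $\Lambda^{-1}$, multiplication by a component of $b$ has norm $\lesssim1$ on $\cY$. For $m\in\{0,1,2\}$, and for $Y=\cY$ or $Y=L^q(\T^d)$ with $2\leq q\leq\infty$, put
\[
\|f\|_{m,Y}^2=\int\la v\ra^{2m}\|f(\cdot,v)\|_Y^2\,\mu(dv),\qquad \|f\|_\cX=\|f\|_{2,\cY}.
\]
These definitions give
\begin{equation}\label{modes}
\sum_k\lambda_k\,|\la v\ra^mf_k|_0^2\leq\Lambda^2\|f\|_{m,\cY}^2 .
\end{equation}
We also use the norms
\[
|\psi|_\sharp=|\psi|_r+|v\psi|_r,\qquad \|f\|_\sharp^2=\sum_k\lambda_k|f_k|_\sharp^2 .
\]

We start with the driftless semigroup $T_t=e^{t(A+K)}$. Its adjoint is obtained by changing the sign of $A$, so it satisfies the same bounds.

\begin{lemma}\label{lem:free}
Let $0<t\leq1$, and let $m$ and $Y$ be as above.
\begin{enumerate}[(i)]
\item $\|\nabla_v^jT_tf\|_{m,Y}\lesssim t^{-j/2}\|f\|_{m,Y}$ for $j\leq2$, and $\|\la v\ra T_tf\|_{m,Y}\lesssim t^{-1/2}\|f\|_{m,Y}$.
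\item $\|T_tf\|_{m,Y'}\lesssim t^{-3/4}\|f\|_{m,Y}$ if $(Y,Y')=(L^\infty,\cY)$, or if $(Y,Y')=(L^q,L^{q'})$ with $\frac1q-\frac1{q'}=\frac1{2d}$.
\item $|(T_tf)_k|_0\leq e^{-c|k|^2t^3}|f_k|_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
T_tf(x,v)=\E f\big(x+\gamma^{-1}(1-e^{-\gamma t})v+\zeta',\ e^{-\gamma t}v+\zeta\big),
\]
where $(\zeta',\zeta)$ is centred Gaussian with covariance comparable to ${\rm diag}(t^3I,tI)$. Differentiating $j$ times in $v$ inserts a Gaussian integration by parts weight. This weight does not depend on $(x,v)$ and has second moment $\lesssim t^{-j}$. Put $\Phi(v)=\|f(\cdot,v)\|_Y$. By translation invariance and the Minkowski and Cauchy--Schwarz inequalities,
\[
\|T_tf(\cdot,v)\|_Y\leq e^{tK}\Phi(v),\qquad \|\nabla^j_vT_tf(\cdot,v)\|_Y^2\lesssim t^{-j}e^{tK}(\Phi^2)(v).
\]
The operator $e^{tK}$ is symmetric and $e^{tK}\la v\ra^{2m}\lesssim\la v\ra^{2m}$, so the first bound in (i) follows. Applying that bound to $\Phi$ gives the second one:
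\[
|\la v\ra^{m+1}e^{tK}\Phi|_0\lesssim|\la v\ra^me^{tK}\Phi|_1\lesssim t^{-1/2}|\la v\ra^m\Phi|_0 .
\]
Next, we may split off from $\zeta'$ an independent Gaussian of covariance $2ct^3I$.Therefore $T_t$ contains the factor $e^{ct^3\Delta_x}$. This proves (iii). It also proves (ii), because $\|e^{s\Delta}\|_{Y\to Y'}\lesssim s^{-1/4}$ for $s\lesssim1$ in both cases.
\end{proof}

Lemma \ref{lem:free}(i) shows that $BT_t$ and $B^*T_t^*$ have norm $\lesssim t^{-1/2}$ on each of these spaces. It\^o's formula gives $P_t=T_t+\int_0^tP_sBT_{t-s}\,ds$ on bounded functions, and iteration expresses $P_t$ as the Dyson series. This series converges in each of the above norms. By the Miyadera--Voigt perturbation theorem \cite[Section III.3]{EN00}, $P_t$ is a strongly continuous semigroup on $L^2(\nu)$, generated by $L$ on the domain of $A+K$, and
\begin{equation}\label{duhamel}
P_t=T_t+\int_0^tT_{t-s}BP_s\,ds .
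\end{equation}
The same statements hold for $P_t^*$, with $T_t^*$ and $B^*$.

\begin{lemma}[A Schauder-type estimate]\label{lem:schauder}
For $0<t\leq1$,
\begin{align}
\|P_tf\|_\cX+t^{1/2}\|BP_tf\|_\cX&\lesssim\|f\|_\cX,\label{sch1}\\
t^{3/8}\|P_tf\|_\sharp+t^{7/8}\|BP_tf\|_\sharp&\lesssim\Lambda\|f\|_\cX,\label{sch2}\\
\|P_{d+3}f\|_\cX&\lesssim\|f\|_0 .\label{sch3}
\end{align}
The same bounds hold with $P^*$ and $B^*$ in place of $P$ and $B$.
\end{lemma}

\begin{proof}
Summing the Dyson series proves \eqref{sch1}, and also proves it for every norm $\|\cdot\|_{m,Y}$.

Let $w$ be one of $BT_tf$, $vBT_tf$, $B^*T^*_tf$, $vB^*T^*_tf$. By \eqref{modes} and Lemma \ref{lem:free}(i),
\[
\Big(\sum_k\lambda_k|w_k|_s^2\Big)^{1/2}\lesssim\Lambda\,t^{-(1+s)/2}\|f\|_\cX,\qquad s=0,1 .
\]
By interpolation this also holds for $s=r$. For $w=T_tf$ and $w=vT_tf$ the same argument gives the power $t^{-s/2}$. So \eqref{sch2} holds with $T_t$ in place of $P_t$. It extends to $P_t$ by \eqref{duhamel} and \eqref{sch1}.

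Finally, consider the chain of $d+4$ pairs $(m,Y)$
\[
(0,L^2),\ (1,L^2),\ (2,L^2),\ (2,L^{q_1}),\ \dots,\ (2,L^{q_d})=(2,L^\infty),\ (2,\cY),\qquad \tfrac1{q_j}=\tfrac12-\tfrac j{2d}.
\]
By Lemma \ref{lem:free}, $T_t$ maps each of the corresponding spaces to the next with norm $\lesssim t^{-3/4}$. Since $(1-s)^{-3/4}s^{-1/2}$ is integrable on $(0,1)$, \eqref{duhamel} shows that $P_1$ maps each space to the next. This proves \eqref{sch3}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Averaging}\label{sec:averaging}

Let $S_{t,s}$ be the propagator of \eqref{F} with $b=0$ and $f=0$. Like $T_t$, it is a contraction that acts on each Fourier mode separately.

\begin{lemma}[Averaging lemma]\label{lem:averaging}
Let $k\neq0$, let $I$ be an interval of length at most $2$, and let $\psi,\phi\in L^2(I;H^r)$. Then, on the $k$-th mode,
\[
\iint_{s,t\in I,\ s<t}|\la S_{t,s}\psi(s),\phi(t)\ra|\,ds\,dt\lesssim\big(h+|k|^{-1}\big)\|\psi\|_{L^2(I;H^r)}\|\phi\|_{L^2(I;H^r)} .
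\]
With $T_{t-s}$ or $T_{t-s}^*$ in place of $S_{t,s}$, the bound holds with the factor $|k|^{-1}$.
\end{lemma}

\begin{proof}
Let $\widehat\psi$ be the unitary Fourier transform of $\psi\sqrt\mu$. Then $\|\la\xi\ra^s\widehat\psi\|_{L^2}\lesssim|\psi|_s$ for $s=0,1$, and hence for $s=r$. In this representation $K$ becomes $\gamma(\frac14\Delta_\xi-|\xi|^2+\frac d2)$, and $e^{\ell A}$ becomes the translation by $\ell k$. The Feynman--Kac formula therefore gives
\[
|\widehat{S_{t,s}\psi}(\xi)|\lesssim\E\big|\widehat\psi\big(\xi-\ell(s,t)k+\zeta\big)\big|,\qquad \ell(s,t)=t+\theta(t)-s-\theta(s),
\]
where $\zeta$ is centred Gaussian with covariance $\frac\gamma2(t-s)I$. For $T_{t-s}$ and $T^*_{t-s}$ the same holds with $\ell(s,t)=\pm(t-s)$.

For $i\in\mathbb{Z}$, let $\psi^{(i)}$ be the $L^2$ norm of $\widehat\psi$ on the slab $\{i\leq\xi\cdot k/|k|<i+1\}$. The slabs $i$ and $j$ interact only if $\big|j-i-\ell|k|+\zeta\cdot k/|k|\big|\leq1$. Bounding the probability of this event, we get
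\[
|\la S_{t,s}\psi(s),\phi(t)\ra|\lesssim\sum_{i,j}\psi^{(i)}(s)\,\phi^{(j)}(t)\exp\big(-\big|j-i-\ell(s,t)|k|\big|\big).
\]
We have $|\ell(s,t)-(t-s)|\leq h$. So for fixed $s$, the absolute value in the exponent is at most $R$ on a set of $t$ of measure at most $2h+2R/|k|$. The same is true with $s$ and $t$ interchanged. Hence the integral of the exponential in either variable is $\lesssim h+|k|^{-1}$, and the term $h$ is absent for $T_{t-s}$ and $T^*_{t-s}$. By Schur's test, the double integral is
\[
\lesssim(h+|k|^{-1})\sum_i\|\psi^{(i)}\|_{L^2(I)}\sum_j\|\phi^{(j)}\|_{L^2(I)} .
\]
Since $r>1/2$, the Cauchy--Schwarz inequality gives $\sum_i\|\psi^{(i)}\|_{L^2(I)}\lesssim\|\psi\|_{L^2(I;H^r)}$, and likewise for $\phi$.
\end{proof}

The first consequence concerns the stationary driftless equation. The bound \eqref{res1} is a version of the hypoelliptic estimate of Bouchut \cite{Bou02}.

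\begin{lemma}\label{lem:resolvent}
Let $k\neq0$, $\phi\in H^2$ and $\psi=(K\pm ik\cdot v)\phi$. Then
\begin{align}
|k|^{2/3}|\phi|_0+|\phi|_2+|(k\cdot v)\phi|_0&\lesssim|\psi|_0,\label{res1}\\
|k||\phi|_{-r}+|k|^{1/2}|\phi|_1&\lesssim|\psi|_r,\label{res2}\\
|k|^{1/2}|v\phi|_1&\lesssim|\psi|_\sharp .\label{res3}
\end{align}
\end{lemma}

\begin{proof}
We may take the sign $+$. On the $k$-th mode, $\phi=-\int_0^\infty T_t\psi\,dt$. So Lemma \ref{lem:free}(iii) and the semigroup property give $|\phi|_0\lesssim|k|^{-2/3}|\psi|_0$. The identity
\begin{equation}\label{dissipation}
\gamma|\nabla\phi|_0^2=-\re\la\psi,\phi\ra
\end{equation}
then gives $|\nabla\phi|_0\lesssim|k|^{-1/3}|\psi|_0$. Integration by parts shows that
\[
|\psi|_0^2=|K\phi|_0^2+|(k\cdot v)\phi|_0^2-2\gamma\re\la ik\phi,\nabla\phi\ra .
\]
The last term is $\lesssim|\psi|_0^2$ in absolute value, and \eqref{res1} follows.

Lemma \ref{lem:averaging}, applied to functions that are constant in time, gives
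\[
\int_0^1|\la T_t\psi,\chi\ra|\,dt\lesssim|k|^{-1}|\psi|_r|\chi|_r .
\]
The integral over $t\geq1$ obeys the same bound by Lemma \ref{lem:free}(iii). Thus $|\phi|_{-r}\lesssim|k|^{-1}|\psi|_r$, and \eqref{dissipation} completes the proof of \eqref{res2}.

Finally,
\[
(K+ik\cdot v)(v_j\phi)=v_j\psi+\gamma(2\partial_{v_j}-v_j)\phi .
\]
By \eqref{res1}, the $H^r$ norm of the right hand side is $\lesssim|\psi|_\sharp$. If this is finite, the equation shows that $v_j\phi\in H^2$, and \eqref{res2} gives \eqref{res3}.
\end{proof}

The second consequence is a stability estimate for the scheme. On a time interval $I$ we use the dual norms
\[
\|f\|_{\cV}^2=\int_I\sum_k\lambda_k^{-1}|f_k|_r^2\,dt,\qquad \|y\|_{\cV'}^2=\int_I\sum_k\lambda_k|y_k|_{-r}^2\,dt,
\]
and we write $\|f\|_{\cH^s}^2=\int_I\|f\|_s^2\,dt$.

\begin{lemma}[Stability]\label{lem:stability}
Let $I$ have length at most $2$ and endpoints on the grid. Let $y$ solve \eqref{F} or \eqref{Bk} on $I$ with $f=f'+f''$, and with initial (respectively terminal) value $y_0$. Then
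\[
\sup_I\|y\|_0+\|y\|_{\cH^1}+\|y\|_{\cV'}\lesssim\|y_0\|_0+\|f'\|_{\cV}+\|f''\|_{\cH^0}.
\]
The same holds for the equations $\partial_ty=Ly+f$ and $-\partial_ty=L^*y+f$, on any interval of length at most $2$.
\end{lemma}

\begin{proof}
We treat \eqref{F}, since the other cases are identical. Let $\cS f$ be the solution with $b=0$, source $f$ and initial value $0$. Summing Lemma \ref{lem:averaging} over the modes gives $\|\cS f\|_{\cV'}\lesssim\|f\|_\cV$; the mode $k=0$ is trivial. The energy identity \eqref{energy} then gives
\begin{equation}\label{freestab}
\sup_I\|\cS f\|_0+\|\cS f\|_{\cH^1}\lesssim\|f\|_\cV .
\end{equation}
The adjoint $\cS^*$ is the solution operator of \eqref{Bk} with $b=0$, and it satisfies the same bounds.

The function $z=y-\cS f'$ solves \eqref{F} with the source $f''+B\cS f'$. By \eqref{energy}, Gronwall's lemma and \eqref{freestab}, the quantity $\sup_I\|z\|_0+\|z\|_{\cH^1}$ has the required bound. We may also regard $z$ as a solution with $b=0$ and source $f''+By$. If $t_0$ is the left endpoint of $I$, then for any $\phi$,
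\[
\int_I\la z,\phi\ra\,dt=\la y_0,\cS^*\phi(t_0)\ra+\int_I\la f''+By,\cS^*\phi\ra\,dt .
\]
Now \eqref{freestab} for $\cS^*$ bounds $\|z\|_{\cV'}$.
\end{proof}

The last consequence is ergodicity, uniformly in the step size. From now on $n_0=\lceil1/h\rceil$, so that $n_0h\in[1,2]$.

\begin{lemma}\label{lem:ergodic}
For $h\leq h_0$ and $y\in L^2(\nu)$ with $\nu(y)=0$,
\[
\|(Q^*)^ny\|_0\lesssim e^{-cnh}\|y\|_0,\qquad \|P_t^*y\|_0\lesssim e^{-ct}\|y\|_0 .
\]
The invariant probability measures $\pi^h$ and $\pi$ exist, are unique, and satisfy $\|\pi^h\|_0+\|\pi\|_0\lesssim1$. If $\pi(f)=0$, then $\|P_tf\|_0\lesssim e^{-ct}\|f\|_0$.
\end{lemma}

\begin{proof}
Let $\mathbf P$ be either $Q^{n_0}$ or $P_1$. We may assume that $y$ is real. We first show that
\begin{equation}\label{LY}
\|\mathbf P^*y\|_0\leq\tfrac12\|y\|_0+N_1\|y\|_{L^1(\nu)} .
\end{equation}
Let $z(t)$, $t\in I$, be the solution of the backward equation that connects $y$ to $\mathbf P^*y$. The energy estimate gives $\|\mathbf P^*y\|_0\lesssim\|z(t)\|_0$ for each $t\in I$. Hence $\|\mathbf P^*y\|_0\lesssim\|z\|_{\cH^0}$.

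Let $\Pi_{J,R}$ be the projection onto the modes $|k|\leq R$ and the Hermite polynomials of degree at most $J$. If $R\leq1/h$, then Lemma \ref{lem:stability} gives
\[
\|(1-\Pi_{J,R})z\|_{\cH^0}^2\lesssim J^{-1}\|z\|_{\cH^1}^2+J^rR^{-1}\|z\|_{\cV'}^2\lesssim(J^{-1}+J^rR^{-1})\|y\|_0^2 .
\]
The range of $\Pi_{J,R}$ has a finite basis, and we can approximate this basis by bounded functions. So for every $\eps>0$,
\[
\|\Pi_{J,R}z\|_0\leq\eps\|z\|_0+N_{\eps,J,R}\|z\|_{L^1(\nu)} .
\]
Also $\|z(t)\|_{L^1(\nu)}\leq\|y\|_{L^1(\nu)}$, since the evolution is Markovian. Choosing first $J$, then $R$, then $\eps$, and requiring $h_0\leq1/R$, we get \eqref{LY}.

Next, let $\mathbf P^0$ be the kernel $\mathbf P$ for $b=0$. It is the image on $\T^d\times\R^d$ of a Gaussian kernel. Its covariance is uniformly nondegenerate for $h\leq h_0$, because it approaches the covariance of the driftless diffusion as $h\to0$. So for $z,z'\in\{|v|\leq R'\}$ and every Borel set $D$, we have $\mathbf P^0(z,D^c)+\mathbf P^0(z',D)\geq c_{R'}>0$. Girsanov's theorem gives $\mathbf P^0(z,D)\lesssim\mathbf P(z,D)^{1/2}$. Therefore
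\begin{equation}\label{overlap}
\mathbf P(z,D)-\mathbf P(z',D)\leq1-2\delta,\qquad\text{where }\delta=\delta(R')>0 .
\end{equation}
Suppose that $\nu(y)=0$ and $\|y\|_0\leq4N_1\|y\|_{L^1(\nu)}$. By the Cauchy--Schwarz inequality there is $R'=R'(N_1)$ such that $y_+$ and $y_-$ each have at least half of their mass in $\{|v|\leq R'\}$. Then \eqref{overlap} gives
\[
\|\mathbf P^*y\|_{L^1(\nu)}\leq(1-\delta)\|y\|_{L^1(\nu)} .
\]
If instead $\|y\|_0>4N_1\|y\|_{L^1(\nu)}$, then \eqref{LY} gives $\|\mathbf P^*y\|_0\leq\frac34\|y\|_0$. In both cases $\mathbf P^*$ decreases the norm
\[
\|y\|_{L^1(\nu)}+\frac{\delta}{2N_1}\|y\|_0
\]
by a fixed factor less than one. This norm is equivalent to $\|y\|_0$. The energy estimate covers the intermediate times, so the exponential decay follows.

Consequently $(\mathbf P^*)^j1$ converges in $L^2(\nu)$ to an invariant density of norm $\lesssim1$. By Girsanov's theorem, $Q^2(z,\cdot)$ and $P_1(z,\cdot)$ are equivalent to $\nu$ for every $z$, which gives uniqueness. The last assertion follows from the identity $\la P_tf,\phi\ra=\la f,P_t^*(\phi-\nu(\phi)\pi)\ra$.
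\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quadrature estimates}\label{sec:quadrature}

We return to the setting of Section \ref{sec:reduction}, with $h\leq h_0$. Subtracting a constant from $g$, we assume that $\pi(g)=0$. A dot denotes a time derivative. Define
\[
a_k=|u_k|_\sharp+|\dot u_k|_\sharp+|(Bu)_k|_\sharp,\qquad a_k'=|p_k|_\sharp+|\dot p_k|_\sharp+|(B^*p)_k|_\sharp,
\]
and let $a^2=\sum_k\lambda_ka_k^2$ and $a'^2=\sum_k\lambda_ka_k'^2$. All of these are functions of $t$.

\begin{lemma}\label{lem:up}
Let $0<t<T$ and $t'=(T-t)\wedge1$. Then
\begin{align}
\|u\|_\cX+\|\dot u\|_\cX+\|Bu\|_\cX+t^{1/2}\|B\dot u\|_\cX+\Lambda^{-1}t^{3/8}a&\lesssim e^{-ct},\label{ubound}\\
\|p\|_\cX+\|\dot p\|_\cX+\|B^*p\|_\cX+t'^{1/2}\|B^*\dot p\|_\cX+\Lambda^{-1}t'^{3/8}a'&\lesssim1 .\label{pbound}
\end{align}
For every $k$,
\begin{equation}\label{modebound}
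(1\vee|k|)|u_k|_{-r}+(1\vee|k|)^{1/2}\big(|u_k|_1+|vu_k|_1\big)+|(k\cdot v)u_k|_0\lesssim a_k,
\end{equation}
and the same holds for $p$ with $a_k'$. Finally, for all $t\in[0,T]$,
\begin{equation}\label{high}
\|\Pi^\perp u(t)\|_0+\|\Pi^\perp p(t)\|_0\lesssim h\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
We have $\|\phi\|_\cY\lesssim\|\phi\|_{C^1}$, and $b$ is a multiplier on $\cY$. Hence $g$, $Lg$, $\rho$ and $L^*\rho$ have norm $\lesssim1$ in $\cX$. Note that $\dot u=P_tLg$ and $\pi(Lg)=0$. So Lemma \ref{lem:ergodic}, \eqref{sch1} and \eqref{sch3} give $\|u\|_\cX+\|\dot u\|_\cX\lesssim e^{-ct}$.

The bounds on $\|B\dot u\|_\cX$ and $\|\dot u\|_\sharp$ follow from \eqref{sch1} and \eqref{sch2}, applied over the last $t\wedge1$ units of time. To bound $\|Bu\|_\cX$, $\|u\|_\sharp$ and $\|Bu\|_\sharp$, apply the same estimates to
\[
u(t)=P_1u(t)-\int_0^1P_s\dot u(t)\,ds .
\]
The singularities in $s$ are integrable. This proves \eqref{ubound}, after decreasing $c$. The proof of \eqref{pbound} is the same, using that $P^*_t$ is bounded on $L^2(\nu)$ uniformly in $t$.

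We have $(K+ik\cdot v)u_k=(\dot u-Bu)_k$ and $(K-ik\cdot v)p_k=-(\dot p+B^*p)_k$. So \eqref{modebound} follows from Lemma \ref{lem:resolvent} when $k\neq0$, and from $|u_0|_2\lesssim|u_0|_0+|Ku_0|_0$ when $k=0$. If $|k|>1/h$, then \eqref{res1} gives
\[
|u_k|_0\lesssim h\lambda_k^{1/2}|(\dot u-Bu)_k|_0 .
\]
Summing with \eqref{modes} gives \eqref{high} for $u$, and $p$ is treated in the same way. The norms used in this last step are bounded up to $t=0$ and $t=T$.
\end{proof}

We will use the following identity on the $k$-th mode:
\begin{equation}\label{conj}
e^{-\theta A}Ke^{\theta A}=K+\theta C_k-\gamma\theta^2|k|^2,\qquad C_k=i\gamma k\cdot(2\nabla_v-v).
\end{equation}

\begin{lemma}\label{lem:residual}
We have $\|(\Gamma-1)u\|_1\lesssim ha$. Moreover $\cR_u=f'+f''$, where at each time
\[
\sum_k\lambda_k^{-1}|f'_k|_r^2+\|f''\|_0^2\lesssim h^2a^2 .
\]
The same holds for $p$ and $\cR_p$, with $a'$ in place of $a$.
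\end{lemma}

\begin{proof}
If $|k|\leq1/h$, then \eqref{shear} and \eqref{modebound} give
\[
|((\Gamma-1)u)_k|_1\lesssim h|k||vu_k|_1\lesssim h\lambda_k^{1/2}a_k .
\]
If $|k|>1/h$, then $|u_k|_1\lesssim|k|^{-1/2}a_k\leq h\lambda_k^{1/2}a_k$. This proves the first claim.

For the second claim, set
\[
f'=(\Gamma-1)Bu,\qquad f''=(\Gamma K-K\Gamma)u-B(\Gamma-1)u .
\]
Then $|f'_k|_r\lesssim h\lambda_ka_k$. For $|k|\leq1/h$ this is \eqref{shear}, and for $|k|>1/h$ it holds because $h\lambda_k=1$. The second term of $f''$ is controlled by the first claim. The first term of $f''$ contains only modes $|k|\leq1/h$. By \eqref{conj} and \eqref{modebound}, the $H^0$ norm of its $k$-th mode is $\lesssim h|k||u_k|_1\lesssim h\lambda_k^{1/2}a_k$. The proof for $p$ is identical.
\end{proof}

We can now bound the first integral in \eqref{representation}.

\begin{lemma}\label{lem:first}
$\displaystyle\Big|\int_0^T\la\cR_u,\Gamma p\ra\,dt\Big|\lesssim h^2\Lambda^2$.
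\end{lemma}

\begin{proof}
Since $\Gamma^*\Gamma=\Pi$, we have
\[
\la\cR_u,\Gamma p\ra=\la Gu,\Pi p\ra-\la G\Gamma u,\Gamma p\ra .
\]
In this proof all sums run over $|k|\leq1/h$, unless stated otherwise. By \eqref{conj}, the contribution of $K$ is
\[
-\theta\sum_k\la C_ku_k,p_k\ra+\gamma\theta^2\sum_k|k|^2\la u_k,p_k\ra .
\]
By \eqref{modebound}, the second of these terms is $\lesssim h^2aa'$.

For the contribution of $B$, write $\Gamma=1+(\Gamma-1)$ and $\Gamma-1=(e^{\theta A}-1)\Pi-\Pi^\perp$. This contribution then equals
\begin{equation}\label{fourterms}
-\la Bu,(e^{\theta A}-1)\Pi p\ra-\la(e^{\theta A}-1)\Pi u,B^*p\ra+\la\Pi^\perp u,B^*p\ra-\la B(\Gamma-1)u,(\Gamma-1)p\ra .
\end{equation}
The fourth term is $\lesssim h^2aa'$ by Lemma \ref{lem:residual}. The third term is bounded by
\[
\sum_{|k|>1/h}|u_k|_{-r}|(B^*p)_k|_r\lesssim\sum_{|k|>1/h}|k|^{-1}a_ka'_k\leq h^2aa' .
\]
In the first term we replace $e^{\theta A}-1$ by $\theta A$. Since $|e^{is}-1-is|\leq s^2$, the error is at most
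\[
h^2\sum_k|(k\cdot v)(Bu)_k|_0\,|(k\cdot v)p_k|_0\lesssim h^2\sum_k|k|a_ka'_k\leq h^2aa' .
\]
The second term of \eqref{fourterms} is treated in the same way. Altogether,
\[
\big|\la\cR_u,\Gamma p\ra+\theta\,\Xi\big|\lesssim h^2aa',\qquad
\Xi=\sum_k\la C_ku_k,p_k\ra+\la Bu,A\Pi p\ra+\la A\Pi u,B^*p\ra .
\]
By \eqref{ubound} and \eqref{pbound}, $\int_0^Taa'\,dt\lesssim\Lambda^2$.

It remains to bound the quadrature error $\int_0^T\theta\,\Xi\,dt$. The primitive $\int_0^t\theta$ vanishes on the grid and is at most $h^2/8$. By Lemma \ref{lem:up}, $u$ and $p$ are absolutely continuous in the norm $\|\cdot\|_1$, so $\Xi$ is absolutely continuous. Integration by parts gives
\[
\Big|\int_0^T\theta\,\Xi\,dt\Big|\leq h^2\int_0^T|\dot\Xi|\,dt .
\]
The derivative $\dot\Xi$ has six terms. Since $1-r\leq r$, we have $|\la C_k\psi,\phi\ra|\lesssim|k||\psi|_r|\phi|_r$. So the two terms containing $C_k$ are $\lesssim aa'$. The terms $\la Bu,A\Pi\dot p\ra$ and $\la A\Pi\dot u,B^*p\ra$ are also $\lesssim aa'$, directly from the definition of $a$ and $a'$. For the last two, \eqref{modes} gives
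\begin{align*}
|\la B\dot u,A\Pi p\ra|+|\la A\Pi u,B^*\dot p\ra|&\lesssim\Lambda^2\big(\|B\dot u\|_\cX\|p\|_\cX+\|u\|_\cX\|B^*\dot p\|_\cX\big)\\
&\lesssim\Lambda^2e^{-ct}\big(t^{-1/2}+t'^{-1/2}\big).
\end{align*}
Hence $\int_0^T|\dot\Xi|\,dt\lesssim\Lambda^2$, uniformly in $T$.
\end{proof}

The second integral is where the averaging lemma for the scheme is used.

\begin{lemma}\label{lem:second}
We have $\|p^h(0)-\Pi p(0)\|_0\lesssim h\Lambda$ and
$\displaystyle\Big|\int_0^T\la\cR_u,p^h-\Gamma p\ra\,dt\Big|\lesssim h^2\Lambda^2$.
\end{lemma}

\begin{proof}
The function $y=p^h-\Gamma p$ solves \eqref{Bk} with source $-\cR_p$ and terminal value $\Pi^\perp\rho$. By \eqref{high}, $\|y(T)\|_0\lesssim h\Lambda$. Both $p^h$ and $\Gamma p$ have integral one, so $\nu(y(t))=0$ for all $t$.

Let $t_j=(T-jn_0h)\vee0$ and $I_j=[t_{j+1},t_j]$. By \eqref{pbound}, $\|a'\|_{L^2(I_j)}\lesssim\Lambda$. So Lemmas \ref{lem:stability} and \ref{lem:residual} give, on every interval of full length,
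\[
y(t_{j+1})=(Q^*)^{n_0}y(t_j)+z_j,\qquad \|z_j\|_0\lesssim h\Lambda,\qquad \nu(z_j)=0 .
\]
Iterating this relation and using Lemma \ref{lem:ergodic}, we find that $\|y(t_j)\|_0\lesssim h\Lambda$, uniformly in $j$. Another application of Lemma \ref{lem:stability} shows that on each $I_j$, including the last one,
\[
\sup_{I_j}\|y\|_0+\|y\|_{\cV'}\lesssim h\Lambda .
\]
This contains the first claim. Together with Lemma \ref{lem:residual} it also gives
\[
\Big|\int_{I_j}\la\cR_u,y\ra\,dt\Big|\lesssim h^2\Lambda\|a\|_{L^2(I_j)} .
\]
By \eqref{ubound}, $\sum_j\|a\|_{L^2(I_j)}\lesssim\Lambda$, and the second claim follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Lemmas \ref{lem:first} and \ref{lem:second} bound the two integrals in \eqref{representation}. The remaining two terms are
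\[
\la\Pi^\perp u(T),\Pi^\perp p(T)\ra\qquad\text{and}\qquad-\la\Pi^\perp u(0),p^h(0)-\Pi p(0)\ra .
\]
Both are $\lesssim h^2\Lambda^2$, by \eqref{high} and Lemma \ref{lem:second}. This proves \eqref{main}. The same two estimates give $\|p^h(0)-p(0)\|_0\lesssim h\Lambda$. Taking $\rho=1$, letting $n\to\infty$ and using Lemma \ref{lem:ergodic}, we obtain \eqref{maininv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Start the scheme from $\pi^h$, and consider the continuous time version described in Section \ref{sec:reduction}. Let $m(t)$ be its density with respect to $dx\,dv$, and let $V_t$ be its velocity. Then $m$ is $h$-periodic, and
\begin{equation}\label{FP}
\partial_tm=\gamma\dv_v(\nabla_vm+vm)-b\cdot\nabla_vm\quad\text{on }(0,h),\qquad m(0+)=e^{-hA}m(h-).
\end{equation}
In this proof, $\|y\|^2=h^{-1}\int_0^h\iint|y|^2\,dx\,dv\,dt$, and $\nabla$, $\dv$, $\Delta$ act in $v$. Put
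\[
m_*=e^{-U}\mu,\qquad z=m-m_*,\qquad F=\nabla m+vm=\nabla z+vz,\qquad \beta=be^{-U}.
\]

\emph{Step 1: bounds on the density.} By \eqref{maininv}, the norm of $z(0)$ in $L^2(dx\,dv)$ is $\lesssim h\Lambda$. The half shear at time $0$ is unitary, and it moves $m_*$ by $O(h)$ in this norm because $U$ is Lipschitz. On $(0,h)$, the function $z$ solves the equation in \eqref{FP} with the additional source
\[
\phi=-b\cdot\nabla m_*=(\beta(x)\cdot v)\,\mu(v),
\]
which is bounded in $L^2(dx\,dv)$. Hence $\|z\|\lesssim h\Lambda$.

We also claim that $m\lesssim1$. Write the equation as $\partial_tm=\gamma\Delta m+(\gamma v-b)\cdot\nabla m+\gamma d\,m$. With $\tau=n_0h$, the Feynman--Kac formula gives $m(\tau,\cdot)=e^{\gamma d\tau}\E\,m(0,\check Z_\tau)$. Here $\check Z$ is a scheme of the same type, with the signs of the friction, the drift and the shears reversed. For $b=0$ the density of $\check Z_\tau$ is a periodised Gaussian, bounded uniformly in $h\leq h_0$. So Girsanov's theorem and the Cauchy--Schwarz inequality give
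\[
m(0)=m(\tau)\lesssim\|m(0)\|_{L^2(dx\,dv)}\lesssim\|\pi^h\|_0\lesssim1 .
\]
The maximum principle extends this bound to $(0,h)$.

\emph{Step 2: the entropy balance.} The density $m$ is bounded and has finite moments, so its entropy is finite. The shears preserve the entropy. On $(0,h)$, de Bruijn's identity for the Ornstein--Uhlenbeck flow gives
\[
\frac d{dt}\iint m\log m=-\gamma\iint\frac{|F|^2}m+\gamma\big(\E|V_t|^2-d\big).
\]
The left hand side integrates to zero over a period. The function $t\mapsto\E|V_t|^2$ equals $\pi^h(|v|^2)$ at both ends of $[0,h]$. Since the position is frozen, its second derivative is $\lesssim1$. Using $m\lesssim1$, we conclude that
\begin{equation}\label{fisher}
c\|F\|^2\leq\pi^h(|v|^2)-d+Nh^2 .
\end{equation}

\emph{Step 3: a periodic heat equation.} Let $M\geq1$, and let $\Pi_M$ be the projection onto the modes $|k|\geq M/h$. On the range of $\Pi_M$, consider
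\begin{equation}\label{periodic}
\partial_ty=\Delta y+f\quad\text{on }(0,h),\qquad y(0+)=e^{-hA}y(h-),
\end{equation}
extended periodically in time. Let $\Sigma_{t,s}$ be the propagator, and let $j(s,t)$ be the number of grid times in $(s,t)$. After a Fourier transform in $v$, $\Sigma_{t,s}$ acts on the $k$-th mode as a translation by $j(s,t)hk$, followed by multiplication by
\[
\exp\Big(-\int_s^t|\xi+j(\sigma,t)hk|^2\,d\sigma\Big).
\]
Let $t-s=h^{2/3}$. The integrand is at most $h^{-2/3}/64$ on a set of $\sigma$ of measure at most $h^{2/3}/4+2h$. For small $h$ the integral is therefore at least $1/128$. It follows that, for all $s<t$, the norm of $\Sigma_{t,s}$ on the range of $\Pi_M$ is $\lesssim\exp(-c(t-s)h^{-2/3})$.

So \eqref{periodic} has a unique solution $y=\Sigma f=\int_{-\infty}^t\Sigma_{t,s}f(s)\,ds$. It satisfies the energy identity $\|\nabla y\|^2=\la f,y\ra$, where the scalar product is that of $\|\cdot\|$. The adjoint of $\Sigma$ solves the time-reversed problem and has the same properties. Consequently
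\begin{equation}\label{periodicbounds}
\|\Sigma f\|\lesssim h^{2/3}\|f\|,\quad \|\nabla\Sigma f\|\lesssim h^{1/3}\|f\|,\quad \|\Sigma\dv J\|\lesssim h^{1/3}\|J\|,\quad \|\nabla\Sigma\dv J\|\leq\|J\| .
\end{equation}

Let $\chi=\Sigma\Pi_M\phi$ and $\kappa^2=\sum_{|k|\geq M/h}|\beta_k|^2$. The energy identity reads
\[
\|\nabla\chi\|^2=\sum_{|k|\geq M/h}\frac1h\int_0^h\int_{-\infty}^t\re\la\Sigma_{t,s}\phi_k,\phi_k\ra_{L^2(dv)}\,ds\,dt .
\]
The Fourier transform of $\phi_k$ is a constant multiple of $(\beta_k\cdot\xi)e^{-|\xi|^2/2}$. If $j(s,t)=0$, the integrand is at least $c|\beta_k|^2$. If $j(s,t)=j\geq1$, its absolute value is at most $N|\beta_k|^2e^{-j^2M^2/8}$. These two constants depend only on $d$. The corresponding sets of pairs $(s,t)$ have areas $h^2/2$ and $h^2$. So for a large enough $M=M(d)$,
\begin{equation}\label{resonance}
\|\nabla\chi\|^2\geq c\,h\kappa^2 .
\end{equation}

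\emph{Step 4: comparison.} Let $w=\Pi_Mm$. By \eqref{FP},
\[
w=\chi+\Sigma\dv J+\Sigma f,\qquad J=\gamma\Pi_MF-\nabla w,\qquad f=-\Pi_M(b\cdot\nabla z).
\]
Apply the identity $\|\nabla y\|^2+\|vy\|^2=\|\nabla y+vy\|^2+d\|y\|^2$ to $y=w$ and to $y=z$. This gives
\[
\|\nabla w\|+\|J\|\lesssim\|F\|+\|w\|,\qquad \|f\|\lesssim\|F\|+\|z\| .
\]
By \eqref{periodicbounds},
\[
\|w\|\lesssim h^{2/3}\kappa+h^{1/3}(\|F\|+\|w\|)+h^{2/3}(\|F\|+\|z\|).
\]
For small $h$ the term $h^{1/3}\|w\|$ can be absorbed on the left. Using \eqref{periodicbounds} once more,
\[
\|\nabla\chi\|\lesssim\|\nabla w\|+\|J\|+h^{1/3}\|f\|\lesssim\|F\|+h^{1/3}\|z\|+h^{2/3}\kappa .
\]
By \eqref{resonance}, the last term can be absorbed too. Together with Step 1, this gives
\begin{equation}\label{almost}
h\kappa^2\lesssim\|F\|^2+h^{8/3}\Lambda^2 .
\end{equation}

It remains to pass from $\beta$ to $b=e^U\beta$. Let $R=M/h$. Since $e^U$ is Lipschitz, it lies within uniform distance $\lesssim1/R$ of a trigonometric polynomial with frequencies $|k|<R$. The product of this polynomial with $(1-\Pi_M)\beta$ has no frequencies $|k|\geq2R$. Hence
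\[
\sum_{|k|\geq2R}|b_k|^2\lesssim\kappa^2+h^2 .
\]
Combining this with \eqref{fisher} and \eqref{almost} proves the theorem, with $2M$ in place of $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Theorem \ref{thm:upper} shows that (i) implies (ii). Taking $g=|v|^2$ and letting $n\to\infty$ shows that (ii) implies (iii).

Assume (iii), and suppose that $\sum_{|k|\geq R}|b_k|^2=O(R^{-2s})$ for some $s\in[0,1/2)$. Then $\Lambda_h^2=O(h^{2s-1})$, and Theorem \ref{thm:lower} gives
\[
\sum_{|k|\geq M/h}|b_k|^2=O\big(h^{2\alpha}+h^{2s+2/3}\big).
\]
So the supposition also holds with $\alpha\wedge(s+1/3)$ in place of $s$. It holds trivially for $s=0$, and two iterations give (i).
\end{proof}

\begin{remark}\label{rem:variants}
The results carry over to the ABOBA scheme of \cite{LM13}. That scheme is \eqref{scheme} with $b$ replaced by $\omega b$, where $\omega=\frac{\gamma h}2\coth\frac{\gamma h}2=1+O(h^2)$. By Duhamel's formula and \eqref{ubound}, this change of drift alters $\E g(Z_t)$ by $O(h^2)$, uniformly in $t$.

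The positions of the OBABO scheme studied in \cite{Mon21} evolve like the half-step positions of ABOBA. For $\varphi\in C^3(\T^d)$, apply \eqref{maininv} to $g(x,v)=\varphi(x+\frac h2v)$, and note that $\pi(v\cdot\nabla\varphi)=\pi(L\varphi)=0$. This shows that the stationary position averages of OBABO also have error $O(h^2\Lambda_h^2)$.
\end{remark}

\end{document}
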